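\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\S{\mathbb{S}}
\def\T{\mathbb{T}}
\def\Res{\mathrm{Res}}
\def\Im{\mathrm{Im}\,}
\def\dist{\mathrm{dist}}
\def\d{\mathrm{d}}
\def\J{\mathcal{J}}
\def\H{\mathcal{H}}
\def\V{\mathcal{V}}
\def\pf{\noindent Proof : }

\begin{document}

\begin{center}
{\Large\textbf{Isoresonant potentials come from symmetries:\\[2pt] a converse theorem for inverse-square tails.}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Christiansen and Autin showed that, in the presence of a circular symmetry, a complex-valued potential whose angular frequencies all have the same sign does not move the resonances. We prove the converse for Schr\"odinger operators on $\R^n$, $n\geq2$, whose potential equals $a(x/|x|)|x|^{-2}$ outside a compact set, where $a$ is a generic positive function with this symmetry: there is no other bounded, compactly supported isoresonant perturbation of an invariant potential. In the plane, $a$ can be any positive transcendental number. For a generic $a$ without symmetry, the set of resonances determines every bounded complex-valued potential with this tail.
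\end{abstract}

\section{Introduction and statement of the results}

Let $\Delta$ be the non-negative Laplacian of $\R^n$, $n\geq2$, and write $x=r\omega$ with $\omega\in\S^{n-1}$. Given a smooth positive function $a$ on $\S^{n-1}$, called the \textit{tail}, let $\V_a$ be the set of potentials $V\in L^\infty(\R^n;\C)$ which equal $a(\omega)r^{-2}$ outside some compact set. The resolvent $R_V(\lambda)=(\Delta+V-\lambda^2)^{-1}$, first defined for large $\Im\lambda$, extends meromorphically to the Riemann surface $\Lambda$ of the logarithm. Its poles are the \textit{resonances}, and they form the set $\Res(V)$. We never use their multiplicities. A potential $q\in L^\infty_c(\R^n;\C)$ is \textit{isoresonant} for $V_0\in\V_a$ if $\Res(V_0+q)=\Res(V_0)$.

There is one known general construction of such potentials. Let $\S^1$ act by rotations, let $V_0$ be invariant, and let $q=\sum_m q_m$ be the Fourier expansion of $q$ along the orbits. We say that $q$ is \textit{one-sided} if $q_m=0$ for all $m\leq0$, or if $q_m=0$ for all $m\geq0$. Multiplication by $q$ then shifts all the Fourier modes in the same direction, and the resonances do not see it. This mechanism goes back to Gasymov \cite{Ga} on the line and to Guillemin and Uribe \cite{GU} on spheres. It was brought to resonances by Christiansen \cite{C1,C2} in Euclidean spaces, and extended by Autin \cite{Au} to manifolds with an isometric action of $\S^1$. It leads to the question studied here:

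\medskip
\noindent{\bfseries Does every isoresonant potential come from a symmetry in this way?}
\medskip

We know of no previous result of this kind in dimension $n\geq2$. For real compactly supported potentials, it is known that resonances exist \cite{SZ,SmZ,C3}, and that they determine the regularity and give compactness of isoresonant classes \cite{SmZ,C3}. The classical uniqueness theorems concern dimension one \cite{Zw,Ko}, rotationally symmetric manifolds \cite{IK}, balls, and analytic obstacles with a symmetry \cite{Ze}; see the survey \cite{DH}. These results rely on self-adjointness or on a reduction to one variable, and they say little about general complex-valued potentials.

We show that the answer is yes when the tail is generic. Let us describe the method. The eigenfunctions of an operator on $\S^{n-1}$ split the waves at infinity into channels, each governed by Bessel functions of some order $\nu$. On the $\ell$-th sheet of $\Lambda$, the outgoing condition in this channel depends on $e^{2\pi i\ell\nu}$. If the orders are rationally independent, the sheets sample a whole torus of conditions at infinity, and the resonances give the zeros of a determinant on this torus. Determinants attached to the sheets were used in even dimensions by Christiansen and Hislop \cite{CH}, and resonances of cones on $\Lambda$ were studied by Baskin and Yang \cite{BY}. The passage from an orbit to its torus is borrowed from the theory of quantum graphs \cite{BG,GS,Al}.

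The symmetry makes the Fourier modes $m$ and $-m$ share a single parameter of the torus, so the determinant does not give the principal minors of the scattering matrix. We prove instead that isoresonance forces certain $2\times2$ blocks to have a double eigenvalue. Together with reciprocity, this prevents a wave from leaving a high Fourier mode and coming back to it after several scatterings. On the other hand, a high energy computation shows that two Fourier components of $q$ with opposite signs always allow such a return. In the plane the result is explicit:

\begin{thm}
\label{thm:plane}
Let $n=2$, let $a$ be a positive transcendental number, and let $V_0\in\V_a$ be radial. A potential $q\in L^\infty_c(\R^2;\C)$ is isoresonant for $V_0$ if and only if it is one-sided.
\end{thm}

The same holds in every dimension for a generic tail invariant under the rotations of a plane, for instance for most dipole tails in $\R^3$. When the action of $\S^1$ is trivial, the only one-sided potential is $0$, and the statement becomes a global uniqueness theorem:

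\begin{thm}
\label{thm:nosym}
Let $n\geq2$. For every $a$ in a dense $G_\delta$ subset of the smooth positive functions on $\S^{n-1}$, two potentials of $\V_a$ which have the same set of resonances are equal.
\end{thm}

Both are cases of Theorem \ref{thm:main}, which also says that a perturbation which is not one-sided creates new resonances on a positive proportion of the sheets. The genericity of the conditions on $a$ is proved in the last section.

\begin{rem}
The conditions bear on the tail only. The tail can be arbitrarily small, and there is no restriction on the size, the support or the regularity of $q$. However, the method needs $a\neq0$. We do not settle the question for the free Laplacian of $\R^n$ or of the hyperbolic space. For a symmetric tail, we also do not compare two potentials neither of which is invariant.
\end{rem}

\section{Framework and conditions}

We treat two actions of $\S^1$ together. In the \textit{circular case}, we write $x=(\rho\cos\theta,\rho\sin\theta,y)$ with $y\in\R^{n-2}$, and $\S^1$ acts by translation of $\theta$. A function has \textit{weight} $m$ if it is of the form $e^{im\theta}f(\rho,y)$. In the \textit{trivial case}, $\S^1$ acts trivially and every function has weight $0$. In both cases, $L^2_m$ is the space of $L^2$ functions of weight $m$, and \textit{invariant} means of weight $0$. The pairing $\langle u,v\rangle=\int uv$ is bilinear.

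Let $a>0$ be smooth and invariant, and set
\[A=\Delta_{\S^{n-1}}+a+\frac{(n-2)^2}{4}.\]
For each $m\geq0$ we choose an orthonormal basis of $L^2_m(\S^{n-1})$ made of eigenfunctions of $A$ of the form $e^{im\theta}\psi$ with $\psi$ real. For the weight $-m$ we take their complex conjugates. This gives an orthonormal basis $(\phi_\alpha)$ of $L^2(\S^{n-1})$, whose indices we call \textit{channels}. We write
\[A\phi_\alpha=\nu_\alpha^2\phi_\alpha,\qquad \nu_\alpha>0,\qquad \phi_{\bar\alpha}=\overline{\phi_\alpha},\]
and $m(\alpha)$ is the weight of $\phi_\alpha$. Thus $\bar\alpha=\alpha$ if and only if $m(\alpha)=0$, and we have $\nu_{\bar\alpha}=\nu_\alpha\geq|m(\alpha)|$.

Let $\sigma$ be the antipodal operator, $\sigma\phi(\omega)=\phi(-\omega)$. It preserves the weights, and its matrix $\sigma_{\beta\alpha}=\langle\sigma\phi_\alpha,\phi_{\bar\beta}\rangle$ is real and symmetric. We make two assumptions.

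\medskip
\noindent\textbf{\underline{Condition $A$}} : The family formed by $1$ and the numbers $\nu_\alpha$, $m(\alpha)\geq0$, is linearly independent over $\Q$.

\medskip
\noindent\textbf{\underline{Condition $B$}} : For each $m$, the graph whose vertices are the channels of weight $m$, and whose edges are the pairs $\alpha\neq\beta$ with $\sigma_{\beta\alpha}\neq0$, is connected.
\medskip

A tail satisfying both conditions is called \textit{admissible}. From now on, until the last section, $a$ is admissible.

By the min-max principle, for each $\alpha$ there is an integer $d\geq0$ such that $\nu_\alpha^2-(d+\frac{n-2}2)^2$ lies in $[\min a,\max a]$. Since $\min a>0$ and the $\nu_\alpha$ are irrational, there is $c>0$ such that
\begin{equation}
\label{dio}
\dist\big(\nu_\alpha,\tfrac12\Z\big)\geq c/\nu_\alpha\qquad\text{for all }\alpha.
\end{equation}

We write $H_\nu$ for the Hankel function $H^{(1)}_\nu$, and for $\lambda\in\Lambda$ we set
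\[\J_\alpha=r^{1-n/2}J_{\nu_\alpha}(\lambda r)\phi_\alpha(\omega),\qquad
\H_\alpha=\frac{i\pi}2\,r^{1-n/2}H_{\nu_\alpha}(\lambda r)\phi_\alpha(\omega).\]
Let $R_a(\lambda)$ be the resolvent of the Friedrichs extension of $\Delta+ar^{-2}$. In the channel $\alpha$ its kernel, for the measure $r^{n-1}\d r$, is
\begin{equation}
\label{kernel}
\frac{i\pi}2(rr')^{1-n/2}J_{\nu_\alpha}(\lambda r_<)H_{\nu_\alpha}(\lambda r_>),\qquad r_<=\min(r,r'),\quad r_>=\max(r,r').
\end{equation}
For $V\in\V_a$, we choose $R$ such that $V=ar^{-2}$ for $r\geq R$, and a radial function $\chi\in C^\infty_c(\R^n)$ equal to $1$ near $\{r\leq R\}$.

\begin{proposition}
The operator $R_a(\lambda)$ extends holomorphically to $\Lambda$, from $L^2_c(\R^n\setminus0)$ to $H^2_{loc}(\R^n\setminus0)$. For $V\in\V_a$, the operator $R_V(\lambda):L^2_c\to H^2_{loc}$ extends meromorphically to $\Lambda$. If $\lambda\notin\Res(V)$ and $u=R_V(\lambda)f$, then
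\begin{equation}
\label{ext}
(1-\chi)u=R_a(\lambda)g,\qquad g=(1-\chi)f-[\Delta,\chi]u.
\end{equation}
\end{proposition}

\pf We have
\[J_{\pm\nu}(t)=\frac{(t/2)^{\pm\nu}}{\Gamma(1\pm\nu)}\sum_{k\geq0}\frac{(-t^2/4)^k}{k!\,(1\pm\nu)\cdots(k\pm\nu)},\qquad
H_\nu=\frac{J_{-\nu}-e^{-i\pi\nu}J_\nu}{i\sin\pi\nu}.\]
For $\nu=\nu_\alpha$, the products $|(1\pm\nu)\cdots(k\pm\nu)|$ are bounded below uniformly in $k$ and $\alpha$. Indeed, for large $\nu$ the first factor is at least $\nu/2$, and at most two factors are less than $1$, with a product at least $c/(2\nu)$ by \eqref{dio}. Since $\Gamma(1+\nu)\Gamma(1-\nu)\sin\pi\nu=\pi\nu$, the kernels \eqref{kernel} are bounded uniformly in $\alpha$ when $\lambda$, $r$, $r'$ stay in compact subsets of $\Lambda$ and $(0,\infty)$. With elliptic regularity, this gives the first assertion.

The second follows from the usual gluing argument \cite[\S4.2]{DZ}. Take radial $\chi_1,\chi_2\in C_c^\infty$, with $\chi_1=1$ near the support of $\chi$ and $\chi_2=1$ near that of $\chi_1$, and let
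\[Q(\lambda)=(1-\chi)R_a(\lambda)(1-\chi_1)+\chi_2R_V(\lambda_0)\chi_1,\qquad\lambda_0\in i\R^+.\]
Then $(\Delta+V-\lambda^2)Q(\lambda)=I+K(\lambda)$. On $L^2(B)$, for any large ball $B$, the operator $K(\lambda)$ is compact and holomorphic on $\Lambda$, and $\|K(\lambda_0)\|<1$ if $|\lambda_0|$ is large. So $R_V=Q(I+K)^{-1}$ on $L^2(B)$ is meromorphic by the analytic Fredholm theorem. Finally \eqref{ext} holds for large $\Im\lambda$, hence everywhere. $\square$

\medskip

In the same way, $R_V(\lambda)$ is symmetric for $\langle\cdot,\cdot\rangle$, and $R_{V_0}-R_V=R_{V_0}(V-V_0)R_V$ on $\Lambda$ for $V,V_0\in\V_a$.

We also need the classical bound $\|\langle x\rangle^{-1}R_0(\lambda)\langle x\rangle^{-1}\|\leq C/|\lambda|$ for the free resolvent, valid for $\Im\lambda\geq0$ and $|\lambda|\geq1$ (\cite{Ag}, \cite[Chapter 7]{Y}). As $|V|\leq C\langle x\rangle^{-2}$, a Neumann series shows that large $\lambda>0$ are not resonances and that, for every $\widetilde\chi\in C_c^\infty$,
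\begin{equation}
\label{high}
\|\widetilde\chi R_V(\lambda)\widetilde\chi\|=O(\lambda^{-1}),\qquad
\|\widetilde\chi(R_V(\lambda)-R_0(\lambda))\widetilde\chi\|=O(\lambda^{-2}),\qquad\lambda\to+\infty.
\end{equation}

\section{Circular symmetries}

\subsection{Statement of the result and examples}

\begin{thm}
\label{thm:main}
Let $n\geq2$ and let $a$ be an admissible tail, in the circular or in the trivial case. Let $V_0,V\in\V_a$ with $V_0$ invariant, and set $q=V-V_0$.
\begin{enumerate}
\item If $q$ is one-sided, then $\Res(V)=\Res(V_0)$.
\item If $q$ is not one-sided, there is a closed disc $K\subset\Lambda$ such that the set of $\ell\in\N$ for which $e^{i\pi\ell}K$ meets $\Res(V)$ and does not meet $\Res(V_0)$ has positive lower density.
\end{enumerate}
In particular, $\Res(V)\subset\Res(V_0)$ if and only if $q$ is one-sided.
\end{thm}

A real one-sided potential is zero. So a real invariant potential of $\V_a$ is determined by its resonances among all the real potentials of $\V_a$. Here are admissible tails.

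\begin{itemize}
\item In the circular case with $n=2$, the tail $a$ is a constant and there is one channel of each weight, with $\nu_m=\sqrt{m^2+a}$. Condition $B$ is empty, and Condition $A$ holds if $a$ is transcendental. Indeed, for integers $k,k_m$ not all zero, no function $k+\sum\pm k_m\sqrt{m^2+t}$ vanishes identically, because the branch points are distinct. Their product over all the signs is therefore a nonzero polynomial of $\Z[t]$, which cannot vanish at $a$. This gives Theorem \ref{thm:plane}.
\item In both cases and in every dimension, the admissible tails form a dense $G_\delta$ subset of the positive invariant smooth functions (Proposition \ref{prop:generic}). In the trivial case this gives Theorem \ref{thm:nosym}.
\item In the circular case with $n=3$, the dipole tail $a=c+\delta y$ is admissible for $\delta$ outside a countable set and for $c>|\delta|$ outside a countable set depending on $\delta$ (Remark \ref{rem:dipole}).
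\end{itemize}

\subsection{Invisibility of one-sided potentials}

The first part of Theorem \ref{thm:main} is the result of Christiansen and Autin, transposed to our setting. We include a short proof. Assume that $q$ has only positive weights, the other case being symmetric, and let $B$ be a large ball centered at $0$.

For $\lambda\notin\Res(V_0)$, the operator $K=qR_{V_0}(\lambda)$ is compact on $L^2(B)$ and strictly increases the weights. Its compressions to $\bigoplus_{|m|\leq N}L^2_m$ are nilpotent and converge to it in norm, so its spectral radius is zero. Hence $R_V=R_{V_0}\sum_{k\geq0}(-K)^k$ on $L^2(B)$, and $\lambda\notin\Res(V)$.

The same formula shows that $\Pi_mR_V\Pi_m=\Pi_mR_{V_0}\Pi_m$, where $\Pi_m$ is the projection on $L^2_m$. A pole of $R_{V_0}$ is a pole of one of these blocks, hence of $R_V$. So $\Res(V)=\Res(V_0)$.

\subsection{A determinant for all the sheets}

In this subsection and in Lemma \ref{lem:limit}, $V$ is any element of $\V_a$ and $P=\Delta+V$. If $u\in H^2_{loc}$ and $(P-\lambda^2)u$ is compactly supported, then for large $r$
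\[u=\sum_\alpha\big(j_\alpha(u)\J_\alpha+h_\alpha(u)\H_\alpha\big).\]
For two such functions, Green's formula and the Wronskian of $J_\nu$ and $H_\nu$ give
\begin{equation}
\label{green}
\langle(P-\lambda^2)u,v\rangle-\langle u,(P-\lambda^2)v\rangle=\sum_\alpha\big(h_\alpha(u)j_{\bar\alpha}(v)-j_\alpha(u)h_{\bar\alpha}(v)\big).
\end{equation}

Let $\lambda\notin\Res(V)$. By \eqref{ext}, $u=R_V(\lambda)f$ has $j_\alpha(u)=0$ and $h_\alpha(u)=\langle g,\J_{\bar\alpha}\rangle$. Conversely,
\begin{equation}
\label{uniq}
j(v)=0\quad\Longrightarrow\quad v=R_V(\lambda)(P-\lambda^2)v.
\end{equation}
Indeed, the difference $v'$ of the two sides solves the homogeneous equation with $j(v')=0$, and \eqref{green} with $u=R_V(\lambda)f$ gives $\langle f,v'\rangle=0$ for all $f\in L^2_c$.

The function
\[u_\alpha=(1-\chi)\J_\alpha+R_V(\lambda)[\Delta,\chi]\J_\alpha\]
solves $(P-\lambda^2)u_\alpha=0$, with $j_\beta(u_\alpha)=\delta_{\beta\alpha}$. We define the \textit{scattering coefficients}
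\[T_{\beta\alpha}(\lambda)=h_\beta(u_\alpha).\]
By \eqref{green}, $T_{\beta\alpha}=\langle[\Delta,\chi]\J_\alpha,u_{\bar\beta}\rangle$, and we have the reciprocity relation
\begin{equation}
\label{recip}
T_{\beta\alpha}=T_{\bar\alpha\bar\beta}.
\end{equation}
These functions are meromorphic on $\Lambda$ and holomorphic off $\Res(V)$. The power series of $J_\nu$ gives, on every ball $B$ and locally uniformly in $\lambda\notin\Res(V)$,
\begin{equation}
\label{decay}
\|u_\alpha\|_{H^2(B)}\leq\varepsilon_\alpha,\qquad|T_{\beta\alpha}|\leq\varepsilon_\alpha\varepsilon_\beta,\qquad\text{where }\varepsilon_\alpha=\frac{C^{1+\nu_\alpha}}{\Gamma(1+\nu_\alpha)}.
\end{equation}

The coefficients describe the resolvent outside the perturbation. If $f=\psi(r)\phi_\alpha$ has compact support in $\{r>R\}$, then
\begin{equation}
\label{outside}
R_Vf=R_af+\langle f,\H_{\bar\alpha}\rangle\sum_\beta T_{\beta\alpha}\H_\beta\qquad\text{in }\{r>R\}.
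\end{equation}
To see this, let $\kappa=\langle f,\H_{\bar\alpha}\rangle$. Then $R_af=\kappa\J_\alpha$ below the support of $f$, and \eqref{uniq} applies to $v=\kappa u_\alpha+\mathbf 1_{r>R}(R_af-\kappa\J_\alpha)$.

We now change sheets. Let $\T$ be the compact group of families $z=(z_\alpha)$ with $|z_\alpha|=1$ and $z_{\bar\alpha}=z_\alpha$. Define $w\in\T$ and the diagonal matrix $\zeta(z)$ by
\[w_\alpha=e^{2\pi i\nu_\alpha},\qquad\zeta_\alpha(z)=i\pi\,\frac{z_\alpha-1}{1-w_\alpha}.\]
The expression of $H_\nu$ in terms of $J_{\pm\nu}$ gives, for $\ell\in\Z$,
\begin{equation}
\label{mono}
\J_\alpha(e^{i\pi\ell}\lambda)=e^{i\pi\ell\nu_\alpha}\J_\alpha(\lambda),\qquad
\H_\alpha(e^{i\pi\ell}\lambda)=e^{-i\pi\ell\nu_\alpha}\big(\H_\alpha(\lambda)+\zeta_\alpha(w^\ell)\J_\alpha(\lambda)\big).
\end{equation}
By \eqref{dio}, $|\zeta_\alpha|\leq C\nu_\alpha$. By \eqref{decay} and the polynomial growth of the number of channels, the entries of $\zeta(z)T(\lambda)$ are absolutely summable, so this matrix is of trace class on $\ell^2$. The function
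\[F_V(z,\lambda)=\det\big(I-\zeta(z)T(\lambda)\big)\]
is continuous on $\T\times(\Lambda\setminus\Res(V))$ and holomorphic in $\lambda$.

\begin{lemma}
\label{lem:sheets}
Let $\lambda\notin\Res(V)$ and $\ell\in\Z$. Then $e^{i\pi\ell}\lambda\in\Res(V)$ if and only if $F_V(w^\ell,\lambda)=0$.
\end{lemma}

\pf We may assume $\ell\neq0$, and we write $\zeta=\zeta(w^\ell)$. Suppose that $e^{i\pi\ell}\lambda\notin\Res(V)$, and let $u=R_V(e^{i\pi\ell}\lambda)f$. It solves $(P-\lambda^2)u=f$, and we compute its coefficients at the point $\lambda$. By \eqref{ext} and \eqref{mono}, $h_\alpha(u)=\langle g,\J_{\bar\alpha}\rangle$ and $j(u)=\zeta h(u)\in\ell^2$. Using \eqref{uniq} and then taking the coefficients $h$, we get
\begin{equation}
\label{change}
u=R_V(\lambda)f+\sum_\alpha j_\alpha(u)u_\alpha,\qquad(I-\zeta T)j(u)=\zeta h\big(R_V(\lambda)f\big).
\end{equation}
For $f=(P-\lambda^2)((1-\chi)\H_\beta)$, the last right-hand side is $\zeta_\beta$ times the $\beta$-th basis vector, and $\zeta_\beta\neq0$ because $\nu_\beta$ is irrational. So $I-\zeta T$ has dense range. Being Fredholm of index zero, it is invertible.

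Conversely, suppose that $I-\zeta T(\lambda_0)$ is invertible. Then \eqref{change} holds in a punctured neighbourhood of $\lambda_0$, and shows that $R_V(e^{i\pi\ell}\lambda)f$ stays bounded as $\lambda\to\lambda_0$, for each $f$. So $e^{i\pi\ell}\lambda_0$ is not a pole. $\square$

\subsection{Scattering coefficients at high energy}

In fixed channels, a wave of high energy goes straight through the origin, whatever the potential.

\begin{lemma}
\label{lem:limit}
As $\lambda\to+\infty$, $T_{\beta\alpha}(\lambda)$ tends to a limit $T^\infty_{\beta\alpha}$ which does not depend on $V$:
\[i\pi T^\infty_{\beta\alpha}=e^{i\pi(\nu_\alpha+\nu_\beta-n+2)/2}\,\sigma_{\beta\alpha}-\delta_{\beta\alpha}.\]
Moreover $|T^\infty_{\alpha\alpha}|\geq c/\nu_\alpha$ for some $c>0$.
\end{lemma}

\pf Take $\psi\in C_c^\infty((R,\infty))$ with $\int\psi=1$, and $f_\alpha=\psi(r)e^{-i\lambda r}r^{(1-n)/2}\phi_\alpha$. For fixed $\nu\geq0$, let
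\[\kappa_\nu(\lambda)=\frac{i\pi}2\iint J_\nu(\lambda r_<)H_\nu(\lambda r_>)\psi(r)\psi(r')e^{-i\lambda(r+r')}\sqrt{rr'}\,\d r\,\d r'.\]
The asymptotics of Bessel functions for large argument and the Riemann--Lebesgue lemma give $2\lambda\kappa_\nu(\lambda)\to e^{-i\pi\nu}$. Hence
\[2\lambda\langle R_af_\alpha,f_{\bar\beta}\rangle\to e^{-i\pi\nu_\alpha}\delta_{\beta\alpha},\qquad\text{and likewise}\qquad
2\lambda\langle f_\alpha,\H_{\bar\alpha}\rangle\langle f_{\bar\beta},\H_\beta\rangle\to i\pi e^{-i\pi(\nu_\alpha+\nu_\beta)/2}.\]
On spherical harmonics of degree $d$, the free resolvent has the kernel \eqref{kernel} with $\nu=d+\frac{n-2}2$, and $\sigma=(-1)^d$. By the bound on $R_0$, $\lambda\kappa_{d+(n-2)/2}(\lambda)$ is bounded uniformly in $d$. Dominated convergence gives
\[2\lambda\langle R_0f_\alpha,f_{\bar\beta}\rangle\to e^{-i\pi(n-2)/2}\sigma_{\beta\alpha},\]
and by \eqref{high} we can replace $R_0$ by $R_V$. The limit now follows by pairing \eqref{outside} with $f_{\bar\beta}$. Since $\sigma_{\alpha\alpha}$ is real, $\pi|T^\infty_{\alpha\alpha}|\geq|\sin\pi(\nu_\alpha-\frac{n-2}2)|$, and we apply \eqref{dio}. $\square$

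\medskip

We return to the two potentials $V$ and $V_0$ of Theorem \ref{thm:main}, with a common $R$, and denote their scattering coefficients by $T$ and $T^0$. As $V_0$ is invariant, $T^0_{\beta\alpha}=0$ if $m(\alpha)\neq m(\beta)$. In the circular case $V_0$ is also invariant under $\theta\mapsto-\theta$, which exchanges $\phi_\alpha$ and $\phi_{\bar\alpha}$. With \eqref{recip}, this shows that $T^0$ is a symmetric matrix in both cases.

The next lemma says that each Fourier component of $q$ does produce transitions between weights. It rests on the Born approximation.

\begin{lemma}
\label{lem:born}
In the circular case, let $k\in\Z$ with $q_k\neq0$. For every large enough $m$, there are channels $\alpha$, $\beta$ of weights $m$, $m+k$ such that $T_{\beta\alpha}\not\equiv T^0_{\beta\alpha}$. In the trivial case, $q\neq0$ implies $T\not\equiv T^0$.
\end{lemma}

\pf Suppose that $T_{\beta\alpha}\equiv T^0_{\beta\alpha}$ for all $\alpha$, $\beta$ of weights $m$, $m+k$. Let $\lambda>0$ be large, and let $e$, $e'$ be solutions of $(\Delta-\lambda^2)e=0$ on $\R^n$ of weights $m$, $-m-k$. The functions $f=[\Delta,\chi]e$ and $f'=[\Delta,\chi]e'$ are supported in $\{r>R\}$. By \eqref{outside} and density,
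\[0=\langle(R_{V_0}-R_V)f,f'\rangle=\langle qR_Vf,R_{V_0}f'\rangle.\]
Now $R_Vf=\chi e-R_V(V\chi e)$, and similarly for $R_{V_0}f'$. So \eqref{high} gives, with $C$ independent of $m$,
\begin{equation}
\label{born}
\Big|\int q\,e\,e'\Big|\leq\frac C\lambda\|\chi e\|\,\|\chi e'\|.
\end{equation}
In the trivial case we take plane waves with frequencies of length $\lambda$ and of given sum $\xi$. Letting $\lambda\to\infty$, we get $\widehat q=0$. In the circular case we write $q_k=e^{ik\theta}p_k(\rho,y)$, and we assume that \eqref{born} holds for infinitely many $m>0$. We have to show that $p_k=0$.

Let first $n\geq3$, and fix one such $m$ with $m+k\geq0$. Given $\xi=(s,t)\in\R\times\R^{n-2}$ with $t\neq0$, choose a unit vector $v\perp\xi$ whose first component is positive. For large $\mu$, the vectors $(\tau,\eta)=\mu v+\xi/2$ and $(\tau',\eta')=\mu v-\xi/2$ have the same length $\lambda$, and $\tau\sim\tau'$ are comparable to $\lambda$. We take
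\[e=J_m(\tau\rho)e^{im\theta}e^{i\eta\cdot y},\qquad e'=J_{m+k}(\tau'\rho)e^{-i(m+k)\theta}e^{-i\eta'\cdot y}.\]
Both $\|\chi e\|^2$ and $\|\chi e'\|^2$ are $O(1/\lambda)$. The function $\pi\tau\rho J_m(\tau\rho)J_{m+k}(\tau'\rho)$ is uniformly bounded, and converges weakly to $\cos(s\rho+k\pi/2)$. So \eqref{born} yields
\[\iint p_k(\rho,y)\cos(s\rho+k\pi/2)e^{it\cdot y}\,\d\rho\,\d y=0,\]
and $p_k=0$ by the injectivity of the cosine and sine transforms.

Let now $n=2$. Fix $b>0$, set $\lambda=m/b$, and let $m\to\infty$ along the given sequence. We take $e=J_m(\lambda\rho)e^{im\theta}$ and $e'=J_{m+k}(\lambda\rho)e^{-i(m+k)\theta}$. We have $J_m(t)^2\leq\frac2\pi|t^2-m^2|^{-1/2}$ for $t>0$, $m\geq1$ \cite[\S\S8.5, 13.74]{W}. So the functions $\lambda|e|^2$ and $\lambda|e'|^2$ are uniformly integrable on the support of $\chi$, and the right-hand side of \eqref{born} is $O(\lambda^{-2})$. By Debye's asymptotics \cite[\S8.4]{W}, $J_m(\lambda\rho)$ is exponentially small for $\rho<b$, while, locally uniformly for $\rho>b$,
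\[\pi\lambda J_m(\lambda\rho)J_{m+k}(\lambda\rho)=\frac{\cos k\vartheta+\cos(2\lambda S-\frac\pi2-k\vartheta)}{\sqrt{\rho^2-b^2}}+o(1).\]
Here $\vartheta=\arccos(b/\rho)$ and $S=\sqrt{\rho^2-b^2}-b\vartheta$. Since $\partial_\rho S>0$, the oscillating term tends weakly to $0$, and \eqref{born} yields
\[\int_b^\infty p_k(\rho)\frac{\cos k\vartheta}{\sqrt{\rho^2-b^2}}\,\rho\,\d\rho=0.\]
This is half the integral of $q_k$ on the line $\{x_1=b\}$. By rotation, the Radon transform of $q_k$ vanishes on all the lines which miss the origin. So $q_k=0$. $\square$

\subsection{Comparison of the two determinants}

We prove the second part of Theorem \ref{thm:main} by contraposition. From now on we assume that there is no disc $K$ as in the statement, and our aim is to show that $q$ is one-sided. Let $\Omega=\Lambda\setminus(\Res(V)\cup\Res(V_0))$.

\begin{lemma}
\label{lem:zeros}
Let $z\in\T$ be such that $F_V(z,\cdot)\not\equiv0$. Every zero of $F_V(z,\cdot)$ in $\Omega$ is a zero of $F_{V_0}(z,\cdot)$.
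\end{lemma}

\pf Otherwise, Rouch\'e's theorem gives a closed disc $K\subset\Omega$ and a neighbourhood $O$ of $z$ such that, for all $z'\in O$, $F_V(z',\cdot)$ has a zero in $K$ and $F_{V_0}(z',\cdot)$ has none. By Condition $A$ and Weyl's criterion, the sequence $(w^\ell)$ is equidistributed in $\T$. So $w^\ell\in O$ for a set of $\ell$ of positive lower density. By Lemma \ref{lem:sheets}, this contradicts our assumption. $\square$

\medskip

Let $\mathcal I$ be a finite set of channels, stable under $\alpha\mapsto\bar\alpha$, and let $T_{\mathcal I}$ be the corresponding submatrix of $T$. We regard the diagonal entries $\zeta_\gamma=\zeta_{\bar\gamma}$, $\gamma\in\mathcal I$, as indeterminates, and define
\[M=T_{\mathcal I}(I-\zeta T_{\mathcal I})^{-1},\qquad M^0=T^0_{\mathcal I}(I-\zeta T^0_{\mathcal I})^{-1}.\]
Their entries lie in a field, that of rational functions of $\zeta$ whose coefficients are meromorphic on $\Lambda$. At $\zeta=0$, $M$ equals $T_{\mathcal I}$. In particular $T_{\beta\alpha}\not\equiv0$ implies $M_{\beta\alpha}\neq0$. Writing $\partial_\gamma$ for the derivative in the variable $\zeta_\gamma=\zeta_{\bar\gamma}$, we have
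\begin{equation}
\label{rules}
M_{\beta\alpha}=M_{\bar\alpha\bar\beta},\qquad
\partial_\gamma M_{\beta\alpha}=\sum_{\gamma'\in\{\gamma,\bar\gamma\}}M_{\beta\gamma'}M_{\gamma'\alpha},
\end{equation}
where the sum has one term if $\bar\gamma=\gamma$. The same holds for $M^0$. Moreover $M^0$ is symmetric and block diagonal for the weights, and its block of weight $m$ depends only on the variables $\zeta_\gamma$ with $|m(\gamma)|=|m|$.

\begin{lemma}
\label{lem:root}
There is $\nu_*$ such that, for every $\mathcal I$ and every $\alpha\in\mathcal I$ with $\nu_\alpha\geq\nu_*$,
\[M_{\alpha\alpha}=M^0_{\alpha\alpha},\qquad\text{and}\qquad M_{\bar\alpha\alpha}M_{\alpha\bar\alpha}=0\ \text{ if }\bar\alpha\neq\alpha.\]
\end{lemma}

\pf When $z_\alpha$ runs through the unit circle minus $1$, the number $1/\zeta_\alpha$ describes a line $D\subset\C$ with $\dist(0,D)=|1-w_\alpha|/2\pi$. By \eqref{dio} and Lemma \ref{lem:limit},
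\[\eta:=\tfrac1{10}\min\big(\dist(0,D),|T^\infty_{\alpha\alpha}|\big)\geq c/\nu_\alpha.\]
Fix $\lambda_*\in\Omega$. By \eqref{decay}, we can choose $\nu_*$ such that, for $\nu_\alpha\geq\nu_*$, the blocks of $T(\lambda_*)$ and $T^0(\lambda_*)$ indexed by $\{\alpha,\bar\alpha\}$ have norm less than $\eta$.

Take $z\in\T$ with $z_\gamma=1$ for $\gamma\notin\mathcal I$ and for $\gamma\in\{\alpha,\bar\alpha\}$, the other coordinates being close to $1$. Let $B(\lambda)$ be the block of $M(\zeta(z),\lambda)$ indexed by $\{\alpha,\bar\alpha\}$, of size $s=1$ or $2$. By \eqref{rules}, its diagonal entries are equal to one meromorphic function $t(\lambda)$. The corresponding block of $M^0$ is a scalar matrix $t^0(\lambda)I$. If $z$ is close enough to $(1,1,\ldots)$, then:
\begin{itemize}
\item $F_V(z,\lambda_*)F_{V_0}(z,\lambda_*)\neq0$, $\|B(\lambda_*)\|<\eta$ and $|t^0(\lambda_*)|<\eta$;
\item as $\lambda\to+\infty$, $t$ and $t^0$ have the same limit, whose modulus is at least $9\eta$.
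\end{itemize}
In particular the functions $t$ and $2t-t^0$ are not constant.

Let $\mu\in D$, and change the coordinate $z_\alpha=z_{\bar\alpha}$ so that $\zeta_\alpha=1/\mu$. This multiplies $F_V$ by $\det(I-B/\mu)$, which does not vanish at $\lambda_*$, and it multiplies $F_{V_0}$ by $(1-t^0/\mu)^s$. So Lemma \ref{lem:zeros} gives, for $\lambda$ outside a discrete set independent of $\mu$:
\begin{equation}
\label{line}
\text{an eigenvalue of $B(\lambda)$ which lies on $D$ is equal to $t^0(\lambda)$.}
\end{equation}
The surface $\Lambda$ is isomorphic to $\C$. By Picard's theorem, a nonconstant meromorphic function on $\Lambda$ takes values in $D$ at uncountably many points. If $s=1$, it follows that $t=t^0$ at uncountably many points, so $t\equiv t^0$.

Let $s=2$, and suppose that $\det(B-t^0I)\not\equiv0$. By \eqref{line}, $B(\lambda)$ has no eigenvalue on $D$ for $\lambda$ outside a discrete set, whose complement is connected. Near $\lambda_*$, both eigenvalues lie in the component of $\C\setminus D$ which contains $0$. So they lie there on the whole complement, and so does their mean $t$, by convexity. This is impossible, since $t$ is not constant. Therefore $t^0$ is an eigenvalue of $B$. The other one is $2t-t^0$, and the argument used for $s=1$ gives $2t-t^0\equiv t^0$. Hence $t\equiv t^0$, and $B_{\bar\alpha\alpha}B_{\alpha\bar\alpha}=-\det(B-tI)\equiv0$.

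We have proved the two identities when $\zeta_\alpha=0$ and the other variables lie on small arcs. Being rational identities, they hold for all values of the other variables. For general $\zeta_\alpha$, the block is $B(I-\zeta_\alpha B)^{-1}$. As $N=B-tI$ has zero diagonal and $N^2=0$, it equals
\[\frac t{1-\zeta_\alpha t}\,I+\frac N{(1-\zeta_\alpha t)^2},\]
while the block of $M^0$ is the first of these two terms. So the identities persist. $\square$

\subsection{Absence of cycles}

In this subsection we are in the circular case. We call \textit{cycle} a sequence of channels $\alpha_0,\ldots,\alpha_N=\alpha_0$ such that $T_{\alpha_{i+1}\alpha_i}\not\equiv0$ for all $i$.

\begin{lemma}
\label{lem:cycle}
In a cycle whose weights are all larger than $\max(\nu_*,0)$, all the channels have the same weight.
\end{lemma}

\pf Let $\mathcal I$ consist of the channels of the cycle and their conjugates. They satisfy $\bar\alpha\neq\alpha$ and $\nu_\alpha\geq\nu_*$. We say that $\alpha\in\mathcal I$ is \textit{pure} if $M_{\bar\alpha\alpha}=0$. By Lemma \ref{lem:root}, $\alpha$ or $\bar\alpha$ is pure.

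Let $\alpha$ be pure and let $\gamma\in\mathcal I$ satisfy $M_{\gamma\alpha}\neq0$. By \eqref{rules},
\[0=\partial_\gamma M_{\bar\alpha\alpha}=M_{\bar\alpha\gamma}M_{\gamma\alpha}+M_{\bar\alpha\bar\gamma}M_{\bar\gamma\alpha}=2M_{\bar\gamma\alpha}M_{\gamma\alpha}.\]
So $M_{\bar\gamma\alpha}=0$, and only one term is left in \eqref{rules}:
\begin{equation}
\label{pure}
\partial_\gamma M_{\beta\alpha}=M_{\beta\gamma}M_{\gamma\alpha}\qquad\text{for all }\beta\in\mathcal I.
\end{equation}
Taking $\beta=\bar\gamma$, we see that $\gamma$ is pure. Moreover, \eqref{pure} shows that $M_{\beta\gamma}\neq0$ implies $M_{\beta\alpha}\neq0$.

By \eqref{recip}, the sequence $\bar\alpha_N,\ldots,\bar\alpha_0$ is also a cycle. Replacing our cycle by this one if necessary, we may assume that $\alpha_0$ is pure, the weights being all positive or all negative. Then all the $\alpha_i$ are pure, by induction.

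Suppose that the weights are not all equal. After a cyclic renumbering, $\alpha=\alpha_0$ and $\gamma=\alpha_{N-1}$ satisfy $|m(\alpha)|\neq|m(\gamma)|$. Following the cycle from $\alpha$ and using \eqref{pure} at each step, we get $M_{\gamma\alpha}\neq0$. The last step gives $M_{\alpha\gamma}\neq0$. Hence
\[\partial_\gamma M_{\alpha\alpha}=M_{\alpha\gamma}M_{\gamma\alpha}\neq0.\]
But $M_{\alpha\alpha}=M^0_{\alpha\alpha}$ by Lemma \ref{lem:root}, and $M^0_{\alpha\alpha}$ does not depend on $\zeta_\gamma$. This is a contradiction. $\square$

\begin{proposition}
\label{prop:side}
The potential $q-q_0$ is one-sided.
\end{proposition}

\pf Otherwise there are $k,k'\geq1$ with $q_k\neq0$ and $q_{-k'}\neq0$. Recall that $T^0$ does not couple different weights. By Lemma \ref{lem:born}, for every large $m$, some nonzero coefficient $T_{\beta\alpha}$ leads from the weight $m$ to $m+k$, and another one leads from $m$ to $m-k'$. Starting from a large weight, we make $k'$ steps of the first kind and then $k$ steps of the second kind, which brings us back to the initial weight.

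By Condition $B$ and Lemma \ref{lem:limit}, any two channels of the same weight are joined by a chain of nonzero coefficients. So we can connect these steps into a cycle. Its weights are large and not all equal, which contradicts Lemma \ref{lem:cycle}. $\square$

\subsection{The end of the proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:side} and the first part of the theorem, $\Res(V)=\Res(V_0+q_0)$. In the trivial case this is obvious, since $q=q_0$. Our standing assumption concerns only the two sets of resonances. So we may replace $V$ by $V_0+q_0$, and it remains to show that $q=0$ when $V$ is invariant.

Fix a weight $m>\max(\nu_*,0)$ in the circular case, and $m=0$ in the trivial case. Let $\mathcal G$ be a finite connected part of the graph of Condition $B$ for this weight, containing a channel with $\nu_\alpha\geq\nu_*$. Let $\mathcal I$ consist of $\mathcal G$ and its conjugates. Now both $M$ and $M^0$ are symmetric and block diagonal, so for $\beta,\gamma,\delta\in\mathcal G$ the rule \eqref{rules} reads
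\[\partial_\gamma M_{\beta\delta}=M_{\beta\gamma}M_{\gamma\delta},\]
and the same for $M^0$. We use a version of the fact that the principal minors determine a symmetric matrix up to signs \cite{ES}. The signs are fixed by the high energy limit.

Suppose that $M_{\gamma\gamma}=M^0_{\gamma\gamma}$. Applying $\partial_\beta$, we get $M_{\beta\gamma}=\pm M^0_{\beta\gamma}$ for all $\beta\in\mathcal G$. If $\beta$ and $\gamma$ are adjacent, then $T_{\beta\gamma}$ and $T^0_{\beta\gamma}$ have the same nonzero limit by Lemma \ref{lem:limit}. In that case $M_{\beta\gamma}=M^0_{\beta\gamma}\neq0$, and applying $\partial_\beta$ once more gives $M_{\beta\beta}=M^0_{\beta\beta}$.

By Lemma \ref{lem:root}, we can start this induction at one vertex of $\mathcal G$. So all the diagonal entries of $M$ and $M^0$ on $\mathcal G$ agree, all the entries agree up to sign, and those of the edges agree and are nonzero. Next, if $M_{\beta\gamma}=M^0_{\beta\gamma}\neq0$ and $M_{\gamma\delta}=M^0_{\gamma\delta}\neq0$, then $\partial_\gamma M_{\beta\delta}=\partial_\gamma M^0_{\beta\delta}\neq0$, which forces $M_{\beta\delta}=M^0_{\beta\delta}\neq0$. As $\mathcal G$ is connected, $M=M^0$ on $\mathcal G$.

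We set $\zeta=0$ and let $\mathcal G$ exhaust the graph. We find $T_{\beta\alpha}\equiv T^0_{\beta\alpha}$ for all the channels of weight $m$. In the circular case this holds for every large $m$. Lemma \ref{lem:born}, with $k=0$, gives $q=0$ in both cases. Theorem \ref{thm:main} is proved.

\section{Admissible tails}

Let $\mathcal U$ be the set of positive invariant functions in $C^\infty(\S^{n-1})$. It is an open subset of a Fr\'echet space.

\begin{proposition}
\label{prop:generic}
In both cases and for every $n\geq2$, the admissible tails form a dense $G_\delta$ subset of $\mathcal U$.
\end{proposition}

\pf Let $\mathcal U_1$ be the set of tails for which the $\nu_\alpha$, $m(\alpha)\geq0$, are pairwise distinct. We first show, by the classical argument of \cite{Alb}, that it is a dense $G_\delta$. Let $\phi_\alpha=e^{im\theta}\psi$ and $\phi_\beta=e^{im'\theta}\psi'$, with $\alpha\neq\beta$ and $m,m'\geq0$, have the same eigenvalue. If no invariant perturbation of $a$ splits this eigenvalue at first order, then $\psi^2=\psi'^2$, and moreover $\psi\psi'=0$ when $m=m'$. For $m=m'$ this is absurd. For $m\neq m'$, we have $\psi=\pm\psi'\neq0$ on an open set, and subtracting the two eigenvalue equations gives $m^2=m'^2$, which is absurd too. So each coincidence can be removed by a small perturbation, and Baire's theorem applies.

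On $\mathcal U_1$, Conditions $A$ and $B$ are countable intersections of open conditions. It remains to prove density. We use the auxiliary tail
\[a_*=2+b_1,\qquad\text{where }b_k=\sum_i2^{-ik}x_i^{k+2}.\]
Here $i$ runs from $3$ to $n$ in the circular case, and from $1$ to $n$ in the trivial case. We claim that, for $a=a_*$, an orthogonal projection $Q$ of $L^2_m(\S^{n-1})$ which commutes with $A$ and $\sigma$ is $0$ or $I$.

Such a $Q$ preserves smoothness and commutes with $A-\sigma A\sigma=2b_1$. If it commutes with two smooth invariant functions $f$ and $g$, it commutes with $[[A,f],g]=-2\nabla f\cdot\nabla g$. On the sphere,
\[\nabla b_1\cdot\nabla b_k=3(k+2)(b_{k+1}-b_1b_k),\]
so $Q$ commutes with all the $b_k$. The values $b_k(x)$, $k\geq1$, are the moments of order at least $3$ of the measure $\sum_i4^i\delta_{2^{-i}x_i}$, and they determine this measure outside $0$. Since distinct sets of powers of $4$ have distinct sums, they determine the $x_i$. Thus the $b_k$ separate the orbits, and $Q$ commutes with all the continuous invariant functions by the Stone--Weierstrass theorem. It is therefore the multiplication by the indicator function of an invariant set. As it preserves smoothness, it is $0$ or $I$.

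Now let $a\in\mathcal U_1$ and $a_t=(1-t)a+ta_*$. By Rellich's theorem \cite[\S VII.3]{Ka}, in each $L^2_m$ the eigenvalues and an orthonormal basis of eigenfunctions can be chosen analytic in $t\in[0,1]$. The graph whose edges are the pairs with $\sigma_{\beta\alpha}(t)\not\equiv0$ is connected. Otherwise one of its components would give, at $t=1$, a projection contradicting the claim. So for $t$ outside a countable set, $a_t$ belongs to $\mathcal U_1$ and satisfies Condition $B$.

Finally, adding a constant $s>0$ to $a_t$ preserves the eigenfunctions and replaces $\nu_\alpha$ by $\sqrt{\nu_\alpha^2+s}$. These functions of $s$ have distinct branch points, so together with $1$ they are linearly independent. Hence Condition $A$ holds for $s$ outside a countable set. As $t$ and $s$ can be arbitrarily small, the admissible tails are dense. $\square$

\begin{rem}
\label{rem:dipole}
Consider the circular case with $n=3$ and $a=c+\delta y$, where $\delta\neq0$. The function $A-\sigma A\sigma=2\delta y$ separates the orbits, so Condition $B$ holds by the argument above. The eigenvalues are analytic in $\delta$. For the one issued from the spherical harmonic of degree $d\geq1$ and weight $m$, second order perturbation theory gives
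\[\Big(d+\frac12\Big)^2+c+\delta^2\,\frac{d(d+1)-3m^2}{2d(d+1)(2d-1)(2d+3)}+O(\delta^3).\]
So the $\nu_\alpha$, $m(\alpha)\geq0$, are distinct for $\delta$ outside a countable set. Condition $A$ then holds for all but countably many $c>|\delta|$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \textit{Spectral properties of Schr\"odinger operators and scattering theory}, Ann. Scuola Norm. Sup. Pisa (4) 2 (1975), 151--218.

\bibitem{Alb} J. H. Albert, \textit{Genericity of simple eigenvalues for elliptic PDE's}, Proc. Amer. Math. Soc. 48 (1975), 413--418.

\bibitem{Al} L. Alon, \textit{Generic Laplace eigenfunctions on metric graphs}, arXiv:2203.16111.

\bibitem{Au} A. Autin, \textit{Isoresonant complex-valued potentials and symmetries}, Canad. J. Math. 63 (2011), 721--754.

\bibitem{BG} F. Barra and P. Gaspard, \textit{On the level spacing distribution in quantum graphs}, J. Statist. Phys. 101 (2000), 283--319.

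\bibitem{BY} D. Baskin and M. Yang, \textit{Scattering resonances on truncated cones}, arXiv:1903.02654.

\bibitem{C1} T. Christiansen, \textit{Schr\"odinger operators with complex-valued potentials and no resonances}, Duke Math. J. 133 (2006), 313--323.

\bibitem{C2} T. Christiansen, \textit{Isophasal, isopolar, and isospectral Schr\"odinger operators and elementary complex analysis}, Amer. J. Math. 130 (2008), 49--58.

\bibitem{C3} T. J. Christiansen, \textit{Resonant rigidity for Schr\"odinger operators in even dimensions}, arXiv:1712.07636.

\bibitem{CH} T. J. Christiansen and P. D. Hislop, \textit{Maximal order of growth for the resonance counting functions for generic potentials in even dimensions}, arXiv:0811.4761.

\bibitem{DH} K. Datchev and H. Hezari, \textit{Inverse problems in spectral geometry}, arXiv:1108.5755.

\bibitem{DZ} S. Dyatlov and M. Zworski, \textit{Mathematical theory of scattering resonances}, Amer. Math. Soc., 2019.

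\bibitem{ES} G. M. Engel and H. Schneider, \textit{Matrices diagonally similar to a symmetric matrix}, Linear Algebra Appl. 29 (1980), 131--138.

\bibitem{Ga} M. G. Gasymov, \textit{Spectral analysis of a class of second-order non-self-adjoint differential operators}, Funct. Anal. Appl. 14 (1980), 11--15.

\bibitem{GU} V. Guillemin and A. Uribe, \textit{Spectral properties of a certain class of complex potentials}, Trans. Amer. Math. Soc. 279 (1983), 759--771.

\bibitem{GS} B. Gutkin and U. Smilansky, \textit{Can one hear the shape of a graph?}, J. Phys. A 34 (2001), 6061--6068.

\bibitem{IK} H. Isozaki and E. Korotyaev, \textit{Inverse resonance scattering on rotationally symmetric manifolds}, arXiv:1904.08908.

\bibitem{Ka} T. Kato, \textit{Perturbation theory for linear operators}, second edition, Springer, 1976.

\bibitem{Ko} E. Korotyaev, \textit{Inverse resonance scattering on the real line}, Inverse Problems 21 (2005), 325--341.

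\bibitem{SZ} A. S\'a Barreto and M. Zworski, \textit{Existence of resonances in potential scattering}, Comm. Pure Appl. Math. 49 (1996), 1271--1280.

\bibitem{SmZ} H. F. Smith and M. Zworski, \textit{Heat traces and existence of scattering resonances for bounded potentials}, Ann. Inst. Fourier 66 (2016), 455--475.

\bibitem{W} G. N. Watson, \textit{A treatise on the theory of Bessel functions}, second edition, Cambridge University Press, 1944.

\bibitem{Y} D. R. Yafaev, \textit{Mathematical scattering theory: analytic theory}, Amer. Math. Soc., 2010.

\bibitem{Ze} S. Zelditch, \textit{The inverse resonance problem for $\Z_2$-symmetric analytic obstacles in the plane}, arXiv:math/0202075.

\bibitem{Zw} M. Zworski, \textit{A remark on isopolar potentials}, SIAM J. Math. Anal. 32 (2001), 1324--1326.

\end{thebibliography}

\end{document}
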